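\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hdet}{hdet}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bfl}{\mathfrak{l}}
\newcommand{\ot}{\otimes}
\newcommand{\HH}{\mathcal{H}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{hypothesis}[equation]{Hypothesis}

\begin{document}

\title[The homological determinant of the Nakayama automorphism]
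{Twisted Hochschild cohomology and the homological determinant of the Nakayama automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the conjecture of Reyes, Rogalski and Zhang that $\hdet(\mu_A)=1$ for every noetherian Artin-Schelter Gorenstein algebra $A$. The proof needs neither the noetherian property nor finite injective dimension. It also gives an ungraded form of the identity, valid for every countably generated algebra that has a Nakayama automorphism. As an application, we remove the smoothness hypothesis from the untwisting theorems of Goodman--Kr\"ahmer and Su\'arez-\'Alvarez.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $k$ be any field. This paper concerns the homological identity $\hdet(\mu_A)=1$, which Reyes, Rogalski and Zhang conjectured for all noetherian Artin-Schelter (AS) Gorenstein algebras \cite[Conjecture 6.4]{RRZ1}, \cite[Conjecture 5.5]{RRZ2}. We prove their conjecture, and we show that the identity persists for algebras that are neither noetherian nor graded.

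By a \emph{connected graded} algebra we mean an $\N$-graded algebra $A$ with $A_0=k$ that is locally finite, so that each $A_i$ is finite dimensional. It satisfies the \emph{Gorenstein condition} if there are integers $d$ and $\bfl$ such that
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\Ext^i_A(k,A)\cong \Ext^i_{A^{op}}(k,A)\cong
\begin{cases} 0 & i\neq d,\\ k(\bfl) & i=d.\end{cases}
\end{equation}
Such an algebra is \emph{AS Gorenstein} if it also has injective dimension $d$ on both sides, and \emph{AS regular} if moreover its global dimension is finite. A graded automorphism $\sigma$ acts on the line $\Ext^d_A(k,A)$ by a scalar. The inverse of this scalar is the \emph{homological determinant} $\hdet(\sigma)$ of J{\o}rgensen and Zhang \cite{JZ}. A \emph{Nakayama automorphism} of $A$ is an automorphism $\mu=\mu_A$ for which there are bimodule isomorphisms
\begin{equation}
\label{E1.0.2}\tag{E1.0.2}
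\Ext^i_{A^e}(A,A^e)\cong
\begin{cases} 0 & i\neq d,\\ {}^1A^{\mu}(\bfl) & i=d.\end{cases}
\end{equation}
Here $A^e=A\ot A^{op}$, and ${}^1A^\mu$ is $A$ with its right action twisted by $\mu$. These definitions agree with the ones given by local cohomology in \cite{RRZ2} (see Proposition~\ref{pro4.2}). Our main result is the following.

\begin{theorem}[Theorem~\ref{thm4.3}]
\label{thm1.1}
Every connected graded algebra $A$ satisfying \eqref{E1.0.1} has a Nakayama automorphism $\mu_A$, and $\hdet(\mu_A)=1$. In particular this holds for every AS Gorenstein algebra, noetherian or not.
\end{theorem}

The identity was first established for noetherian Koszul AS regular algebras \cite[Theorem 0.4]{RRZ1}. The closest earlier result is \cite[Theorem 5.3]{RRZ2}. It treats noetherian AS Gorenstein algebras over an algebraically closed field that satisfy the \emph{$\epsilon$-condition}: there is a nonzero perfect complex of graded modules with finite dimensional cohomology. The proof there studies the Frobenius Ext-algebra of such a complex. Mori and Smith proved the identity for $m$-Koszul AS regular algebras with no noetherian hypothesis \cite[Theorem 4.11]{MS}, and suggested dropping that hypothesis from the conjecture. Theorem~\ref{thm1.1} confirms this stronger form. For AS regular algebras the identity can also be extracted from the work of Goodman and Kr\"ahmer \cite{GK}, who showed (working in characteristic zero) that $\mu_A$ fixes the fundamental class in the Hochschild homology of a skew Calabi-Yau algebra. That route uses Van den Bergh duality, and hence homological smoothness. The substance of Theorem~\ref{thm1.1} is therefore in the case of infinite global dimension.

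Condition \eqref{E1.0.2} makes sense for any algebra, with $\bfl=0$ if there is no grading. Automorphisms of $A$ act on $\Ext^d_{A^e}(A,A^e)$, and comparing a generator with its image defines a homological determinant whose values are units of $A$ (Definition~\ref{def3.1}). We deduce Theorem~\ref{thm1.1} from the next result.

\begin{theorem}[Theorem~\ref{thm3.6}]
\label{thm1.2}
Let $A$ be an algebra satisfying \eqref{E1.0.2}, and let $u\in\Ext^d_{A^e}(A,A^e)$ correspond to $1\in{}^1A^\mu$. Assume one of the following:
\begin{enumerate}
\item[{\rm (a)}] $A$ is $\N$-graded and locally finite;
\item[{\rm (b)}] $A$ has a resolution, possibly infinite, by finitely generated projective $A^e$-modules;
\item[{\rm (c)}] $A$ is ungraded and countably generated.
\end{enumerate}
Then $\mu$ fixes $u$. That is, $\mu$ has homological determinant $1$.
\end{theorem}

The idea of the proof is to take a square root. The automorphism $g(x\ot y)=\mu^{-1}(y)\ot x$ of $A\ot A$ has square $\mu^{-1}\ot\mu^{-1}$, and $u$ extends to a class $e$ in the $g$-twisted Hochschild cohomology of $A\ot A$. We place copies of $e$ on pairs of factors of $A\ot A\ot A$ and commute them past each other three times. After a cancellation this gives $g\cdot e=(-1)^d e$, and the theorem follows by applying $g$ twice.

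Our main application is to extensions of $A$ that untwist the Nakayama automorphism.

\begin{theorem}[Theorem~\ref{thm5.1} and Corollary~\ref{cor5.2}]
\label{thm1.3}
Let $A$ be an ungraded algebra satisfying {\rm (b)} or {\rm (c)}. Suppose that $\Ext^i_{A^e}(A,A^e)$ vanishes for $i\neq d$ and is an invertible bimodule $U$ for $i=d$. Then the identity map is a Nakayama automorphism of the tensor algebra $T_A(U)$. In particular, $A[t;\mu_A]$ has trivial Nakayama automorphism for every noetherian AS Gorenstein algebra $A$.
\end{theorem}

For homologically smooth $A$ this is due to Goodman and Kr\"ahmer \cite{GK} when $U\cong{}^1A^\mu$, and to Su\'arez-\'Alvarez \cite{SA1} for invertible $U$. Compare also Keller's Calabi-Yau completions \cite{Ke}. Consequences for fixed rings and graded twists are given in Section~\ref{sec5.2}.

\section{Hochschild cohomology and skew group algebras}
\label{sec2}

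\subsection{Conventions and restriction}
\label{sec2.1}

We handle the graded and ungraded cases together. All algebras, modules and vector spaces are $\Z$-graded, and \emph{ungraded} means concentrated in degree $0$. The symbol $\Hom$ denotes the direct sum of the spaces of homogeneous maps, $\Ext$ denotes its derived functors, and $\Aut(A)$ is the group of degree preserving algebra automorphisms. This internal grading never contributes a sign. Unmarked tensor products are over $k$.

For an algebra $B$ and a $B$-bimodule $M$, write $H^n(B,M)=\Ext^n_{B^e}(B,M)$. By means of the bar resolution, it is computed by the cochains $\Hom_k(B^{\ot n},M)$ with differential
\[
(\delta f)(x)=x_1f(x_2,\dots,x_{n+1})+\sum_{j=1}^n(-1)^jf(d_jx)+(-1)^{n+1}f(x_1,\dots,x_n)x_{n+1}.
\]
Here $x=(x_1,\dots,x_{n+1})$, and $d_j$ replaces the entries $x_j,x_{j+1}$ by their product.

\begin{lemma}
\label{lem2.1}
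Let $M$ be a bimodule over a tensor product $A\ot A'$ of algebras, and suppose that $H^i(A,M)=0$ for $i<d$. Then restriction of cochains to $A=A\ot 1$ gives a bijection
\[
H^d(A\ot A',M)\longrightarrow\{v\in H^d(A,M)\mid yv=vy\text{ for all }y\in A'\}.
\]
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the bar resolutions of $A$ and $A'$. Then $P\ot P'$ is a projective bimodule resolution of $A\ot A'$. The double complex $\Hom_{(A\ot A')^e}(P\ot P',M)$ gives a first quadrant spectral sequence
\[
H^p(A',H^q(A,M))\Longrightarrow H^{p+q}(A\ot A',M).
\]
Its rows $q<d$ vanish, so the edge map $H^d(A\ot A',M)\to H^0(A',H^d(A,M))$ is bijective. The edge map is induced by $P\to P\ot P'$, $p\mapsto p\ot(1\ot 1)$. This is an $A^e$-linear lift of the inclusion $A\to A\ot A'$, as is the inclusion of bar resolutions. Hence the edge map is restriction.
\end{proof}

\subsection{Braided commutativity}
\label{sec2.2}

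Let a group $G$ act on an algebra $B$, and let $B\rtimes G=\bigoplus_{g\in G}Bg$ be the skew group algebra, in which $gx=g(x)g$ for $x\in B$. Put
\[
\HH(B,G)=\bigoplus_{g\in G}\bigoplus_{n\geq 0}H^n(B,Bg).
\]
The cup product on this space, and an action of $G$, are given on cochains by
\begin{align*}
(ab)(x_1,\dots,x_{m+n})&=a(x_1,\dots,x_m)\,b(x_{m+1},\dots,x_{m+n}),\\
(g\cdot b)(x_1,\dots,x_n)&=g\,b(g^{-1}(x_1),\dots,g^{-1}(x_n))\,g^{-1}.
\end{align*}
The action of $g$ carries $H^n(B,Bh)$ to $H^n(B,Bghg^{-1})$. Commutation rules like the next one are well known; see \cite{Ne} for a general theory. We include a proof, which uses Gerstenhaber's homotopy \cite{Ge} with a twist inserted.

\begin{lemma}
\label{lem2.2}
If $a\in H^m(B,Bg)$ and $b\in H^n(B,Bh)$, then $ab=(-1)^{mn}(g\cdot b)\,a$.
\end{lemma}

\begin{proof}
It is equivalent to show that $a\,(g^{-1}\cdot b)=(-1)^{mn}ba$ for all $a$ and $b$. Use the same letters for representing cocycles, and write $a=\alpha g$, where $\alpha$ has values in $B$. For $x=(x_1,\dots,x_r)$ and $0\leq i\leq r-m$, set
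\[
x[i]=\big(x_1,\dots,x_i,\ \alpha(x_{i+1},\dots,x_{i+m}),\ g(x_{i+m+1}),\dots,g(x_r)\big).
\]
Define an $(m+n-1)$-cochain with values in $Bhg$ by $c(x)=\sum_{i=0}^{n-1}(-1)^{(m-1)i}\,b(x[i])\,g$. We claim that, for $x$ of length $m+n$,
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\sum_{i=0}^{n}(-1)^{(m-1)i}(\delta b)(x[i])\,g
=\Big(a\,(g^{-1}\cdot b)-(-1)^{mn}ba+(-1)^{m-1}\delta c\Big)(x).
\end{equation}
Since $\delta b=0$, this will prove the lemma.

Expand the coboundaries on the left. The first term for $i=0$ and the last term for $i=n$ give the two cup products. For $0\leq i<n$, pair the term of $(\delta b)(x[i])$ having the argument $\alpha(x_{i+1},\dots,x_{i+m})g(x_{i+m+1})$ with the term of $(\delta b)(x[i+1])$ having the argument $x_{i+1}\alpha(x_{i+2},\dots,x_{i+m+1})$. Their total signs are $(-1)^{mi+1}$ and $(-1)^{mi+m}$. Because $\delta a=0$, they add up to
\[
\sum_{p=1}^m(-1)^{mi+m+p+1}\,b\big((d_{i+p}x)[i]\big)\,g.
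\]
These are the terms of $(-1)^{m-1}(\delta c)(x)$ in which a multiplication takes place inside $\alpha$. In each remaining term on the left, a multiplication takes place to the left or to the right of $\alpha$ and does not involve it. These are exactly the remaining terms of $(-1)^{m-1}(\delta c)(x)$. The factor $(-1)^{m-1}$ accounts for the change of index from $i$ to $i-1$ in the first case, and for the shift of the position of the multiplication by $m-1$ in the second.
\end{proof}

\subsection{Tensor powers}
\label{sec2.3}

Let $A$ be an algebra. The group $G_r=\Aut(A)^r\rtimes S_r$ acts on $A^{\ot r}$, with $w\in S_r$ moving the $i$th factor to position $w(i)$. For $x\in A$ and $\sigma\in\Aut(A)$, write $x^{(i)}\in A^{\ot r}$ and $\sigma^{(i)}\in G_r$ for $x$ and $\sigma$ placed in position $i$.

Suppose that $\{i,j,m\}=\{1,2,3\}$. Sending positions $1,2$ to positions $i,j$ defines an algebra homomorphism
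\[
A^{\ot 2}\rtimes G_2\longrightarrow A^{\ot 3}\rtimes G_3,\qquad b\longmapsto b_{ij},
\]
whose image commutes with every $x^{(m)}$. Given a cochain $f$ on $A^{\ot 2}$ with values in $A^{\ot 2}g$, define a cochain on $A^{\ot 3}$ with values in $A^{\ot 3}g_{12}$ by
\begin{equation}
\label{E2.2.2}\tag{E2.2.2}
\begin{split}
&f_{12}(x_1\ot y_1\ot z_1,\dots,x_n\ot y_n\ot z_n)\\
&\qquad\qquad=f(x_1\ot y_1,\dots,x_n\ot y_n)_{12}\,(z_1\cdots z_n)^{(3)}.
\end{split}
\end{equation}
Define $f_{ij}$ in the same way, with positions $i,j,m$ in place of $1,2,3$. The map $f\mapsto f_{ij}$ commutes with $\delta$, so it induces a map $\HH(A^{\ot2},G_2)\to\HH(A^{\ot3},G_3)$. For $w\in S_3$, $\gamma\in G_2$ and $\sigma\in\Aut(A)$, the formula shows that
\begin{equation}
\label{E2.2.3}\tag{E2.2.3}
w\cdot f_{ij}=f_{w(i)w(j)},\qquad
\gamma_{ij}\cdot f_{ij}=(\gamma\cdot f)_{ij},\qquad
\sigma^{(m)}\cdot f_{ij}=f_{ij}.
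\end{equation}

\section{The homological identity for general algebras}
\label{sec3}

\subsection{Nakayama generators and a finiteness hypothesis}
\label{sec3.1}

The space $A\ot A$ has two commuting $A$-bimodule structures, the \emph{outer} and the \emph{inner}:
\[
x(a\ot b)y=xa\ot by,\qquad\quad x*(a\ot b)*y=ay\ot xb.
\]
Let $\Theta^i=\Theta^i(A)=H^i(A,A\ot A)$, formed with the outer structure and made into a bimodule by the inner one. This is the bimodule $\Ext^i_{A^e}(A,A^e)$. The group $\Aut(A)$ acts on it by transport of structure:
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
(\sigma\cdot f)(x_1,\dots,x_i)=(\sigma\ot\sigma)\big(f(\sigma^{-1}(x_1),\dots,\sigma^{-1}(x_i))\big).
\end{equation}
Note that $\sigma\cdot(x*v*y)=\sigma(x)*(\sigma\cdot v)*\sigma(y)$.

\begin{definition}
\label{def3.1}
Suppose that $\Theta^i=0$ for $i\neq d$.
\begin{enumerate}
\item A \emph{Nakayama generator} is a homogeneous element $u\in\Theta^d$ that is a basis of $\Theta^d$ as a left module and as a right module. Its \emph{Nakayama automorphism} $\mu$ is defined by $u*x=\mu(x)*u$ for $x\in A$.
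\item For $\sigma\in\Aut(A)$, the element $\sigma\cdot u$ is again a Nakayama generator. The \emph{homological determinant} $\hdet_u(\sigma)$ is the unit of $A$ such that $u=\hdet_u(\sigma)*(\sigma\cdot u)$.
\end{enumerate}
\end{definition}

Choosing $u$ amounts to choosing $\mu$ and an isomorphism as in \eqref{E1.0.2}. Determinants of this kind have been considered in \cite{LM, ZSL} for skew Calabi-Yau algebras and, under the name Nakayama Jacobian, in \cite{SA2} for Frobenius algebras.

\begin{hypothesis}
\label{hyp3.2}
The algebra $A$ satisfies at least one of the following.
\begin{enumerate}
\item[(a)] $A$ is $\N$-graded and locally finite.
\item[(b)] $A$ has a resolution by finitely generated projective $A^e$-modules.
\item[(c)] $A$ is ungraded and has countable (possibly finite) dimension over $k$.
\end{enumerate}
\end{hypothesis}

This hypothesis enters only through the next lemma. For a vector space $V$, let
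\[
\kappa_V\colon V\ot\Theta^i\longrightarrow H^i(A,V\ot(A\ot A))
\]
be the natural map, where $A$ does not act on the factor $V$.

\begin{lemma}
\label{lem3.3}
The map $\kappa_V$ is bijective for all $i$ in each of the following cases.
\begin{enumerate}
\item[{\rm (a)}] $A$ is $\N$-graded, every $\Theta^i$ is bounded below, and $V$ is locally finite and bounded below.
\item[{\rm (b)}] $A$ has a resolution by finitely generated projective $A^e$-modules.
\item[{\rm (c)}] $A$ and $V$ are ungraded, and $A$ and every $\Theta^i$ have countable dimension.
\end{enumerate}
In particular, $\kappa_A$ is bijective if $A$ has a Nakayama generator and satisfies Hypothesis~\ref{hyp3.2}.
\end{lemma}

\begin{proof}
(a) If $M$ is bounded below, then only finitely many summands of $V\ot M=\bigoplus_nV_n\ot M$ are nonzero in a given degree. So this sum is also the product in the graded category. Apply this to $M=A\ot A$ and to $M=\Theta^i$. The assertion follows because $H^i(A,-)$ preserves graded products and each $V_n$ is finite dimensional.

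(b) In this case $H^i(A,-)$ preserves direct sums.

(c) We use a linear version of Gray's argument on $\varprojlim^1$ \cite{Gr}. First, a tower of surjections of vector spaces whose limit has countable dimension is eventually constant. Indeed, the limit contains a copy of the product of the kernels, and a product of infinitely many nonzero spaces has uncountable dimension.

Next let $(W_n)$ be a tower such that each $W_n$, as well as $\varprojlim W_n$ and $\varprojlim^1W_n$, has countable dimension. Fix $n$, and for $m\geq n$ let $I_m$ be the image of $W_m$ in $W_n$. There is an exact sequence
\[
W_n\longrightarrow\varprojlim\nolimits_m W_n/I_m\longrightarrow\varprojlim\nolimits^1_m I_m,
\]
whose last term is a quotient of $\varprojlim^1W_m$. Thus the middle term has countable dimension, and the $I_m$ stabilize. This is the Mittag-Leffler condition. The stable images form a tower of surjections with limit $\varprojlim W_n$, so this tower is eventually constant. Both properties are preserved by $V\ot-$. Hence
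\begin{equation}
\label{E3.3.1}\tag{E3.3.1}
\varprojlim\nolimits^1(V\ot W_n)=0\qquad\text{and}\qquad\varprojlim(V\ot W_n)=V\ot\varprojlim W_n.
\end{equation}

The bar resolution of $A$ has a countable $A^e$-basis. So it is the union of subcomplexes $P(1)\subseteq P(2)\subseteq\cdots$, each spanned by finitely many basis elements. The spaces $W^i_n=H^i\Hom_{A^e}(P(n),A\ot A)$ have countable dimension, and the Milnor sequence \cite[Theorem 3.5.8]{We} reads
\[
0\to\varprojlim\nolimits^1(V\ot W_n^{i-1})\to H^i(A,V\ot(A\ot A))\to\varprojlim(V\ot W^i_n)\to0.
\]
For $V=k$ the middle term is $\Theta^i$, so every tower $(W^i_n)_n$ is of the kind just considered. Now \eqref{E3.3.1} gives the assertion for arbitrary $V$.
\end{proof}

\subsection{A square root of the identity}
\label{sec3.2}

For the rest of this section, $A$ satisfies Hypothesis~\ref{hyp3.2} and $u\in\Theta^d$ is a Nakayama generator with Nakayama automorphism $\mu$. Put $\nu=\mu^{-1}$, let $s\in S_2$ be the transposition, and set
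\[
g=s\,\nu^{(2)}\in G_2,\qquad N=(A\ot A)g.
\]
Thus $g(x\ot y)=\nu(y)\ot x$ and $g^2=\nu^{(1)}\nu^{(2)}$. The bimodule structure of $N$ is
\begin{equation}
\label{E3.3.2}\tag{E3.3.2}
(x\ot y)\,(a\ot b)g\,(x'\ot y')=\big(xa\nu(y')\ot ybx'\big)g.
\end{equation}
We call the two-sided actions of $A\ot1$ and $1\ot A$ on $N$ the \emph{first} and \emph{second} structures. The first is the outer structure on $A\ot A$. The second is the inner structure, twisted on the right by $\nu$. The cohomology $H^i(A,N)$ is always formed with the first structure, so it is identified with $\Theta^i$.

\begin{lemma}
\label{lem3.4}
Restriction $H^d(A\ot A,N)\to H^d(A,N)$ is injective, and there is a unique class $e\in H^d(A\ot A,N)$ that restricts to $u$.
\end{lemma}

\begin{proof}
By \eqref{E3.3.2} we have $u\,(1\ot y)=u*\nu(y)=y*u=(1\ot y)\,u$. Apply Lemma~\ref{lem2.1}.
\end{proof}

The class $e$ has the following cancellation property.

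\begin{lemma}
\label{lem3.5}
If $f\in H^d(A\ot A,N)$ and $f_{13}\,e_{23}=0$ in $\HH(A^{\ot3},G_3)$, then $f=0$.
\end{lemma}

\begin{proof}
Let $M=N\ot_AN$, where the tensor product is formed with the second structures. The first structures of the two factors make $M$ an $(A\ot A)$-bimodule. Let $V$ be the underlying vector space of $A$. For the second structure, $N$ is a free right module:
\[
V\ot A\xrightarrow{\ \cong\ }N,\qquad b\ot y\longmapsto(\nu(y)\ot b)g.
\]
Hence $M\cong V\ot N$. Consider the map
\[
\pi\colon M\longrightarrow A^{\ot3}g_{13}g_{23},\qquad n\ot n'\longmapsto n_{13}\,n'_{23}.
\]
It is well defined because $(1\ot y)_{13}=(1\ot y)_{23}$. It is a map of bimodules over $A\ot A=A\ot A\ot 1$, because $x^{(1)}$ commutes with $n'_{23}$ and $x^{(2)}$ commutes with $n_{13}$. It sends $b\ot(a'\ot b')g\in V\ot N$ to $(\nu(b')\ot a'\ot b)g_{13}g_{23}$, so it is bijective.

Choose cocycles representing $f$ and $e$, and let $\tilde v$ and $\tilde u$ be their restrictions to $A\ot1$. By \eqref{E2.2.2}, the restriction of $f_{13}e_{23}$ to $A\ot A\ot1$ corresponds under $\pi$ to the cocycle that sends $(x_1\ot y_1,\dots,x_{2d}\ot y_{2d})$ to
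\[
\tilde v(x_1,\dots,x_d)\,x_{d+1}\cdots x_{2d}\ \ot\ y_1\cdots y_d\,\tilde u(y_{d+1},\dots,y_{2d})\ \in M,
\]
where all the elements of $A$ act through the first structures. Let $P$ be the bar resolution of $A$. This cocycle is the composite of $\tilde v\ot\tilde u\colon P_d\ot P_d\to M$ with the Alexander--Whitney map from the bar resolution of $A\ot A$ to $P\ot P$. The latter is a map of projective resolutions of $A\ot A$, hence a homotopy equivalence. Our assumption therefore implies that $\tilde v\ot\tilde u$ is a coboundary in
\[
\Hom_{(A\ot A)^e}(P\ot P,M)\cong\Hom_{A^e}\big(P,\Hom_{A^e}(P,M)\big).
\]
On the right, the inner $\Hom$ is taken with respect to the right hand factor of $M=N\ot_AN$.

Regard $N$ as a complex $N[-d]$ concentrated in cohomological degree $d$, and define
\[
\theta\colon N[-d]\longrightarrow\Hom_{A^e}(P,M),\qquad\theta(n)(p)=n\ot\tilde u(p).
\]
This is a map of complexes of $A$-bimodules, for the first structure on $N$ and on the left hand factor of $M$. The cohomology of the target is $H^i(A,V\ot N)$, which is $V\ot\Theta^i$ by Lemma~\ref{lem3.3}. It vanishes for $i\neq d$. In degree $d$, the map $\theta$ induces
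\[
N\cong V\ot A\longrightarrow V\ot\Theta^d,\qquad b\ot y\longmapsto b\ot(y*u),
\]
which is bijective. Thus $\theta$ is a quasi-isomorphism. Since $P$ is a bounded above complex of projectives, so is $\Hom_{A^e}(P,\theta)$. This map sends $\tilde v$ to $\pm\,\tilde v\ot\tilde u$. Hence $\tilde v$ is a coboundary, and $f=0$ by Lemma~\ref{lem3.4}.
\end{proof}

\begin{theorem}
\label{thm3.6}
Let $A$ satisfy Hypothesis~\ref{hyp3.2}, and let $u\in\Theta^d$ be a Nakayama generator with Nakayama automorphism $\mu$. Let $g$ and $e$ be as above.
\begin{enumerate}
\item $g\cdot e=(-1)^de$.
\item $\mu\cdot u=u$, that is, $\hdet_u(\mu)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $g_{ij}=s_{ij}\nu^{(j)}$, where $s_{ij}$ is the transposition of $i$ and $j$. For any $f\in H^d(A\ot A,N)$, the rules \eqref{E2.2.3} give
\begin{align*}
g_{12}\cdot f_{13}&=s_{12}\cdot f_{13}=f_{23},\\
g_{23}\cdot f_{12}&=s_{23}\cdot f_{12}=f_{13},\\
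g_{13}\cdot f_{23}&=s_{13}\cdot(\nu^{(2)}\cdot f)_{23}=(\nu^{(2)}\cdot f)_{21}=s_{12}\cdot(\nu^{(2)}\cdot f)_{12}=(g\cdot f)_{12}.
\end{align*}
Put $e'=g\cdot e$, which again lies in $H^d(A\ot A,N)$. Thus both $e_{ij}$ and $e'_{ij}$ have degree $d$ and coefficients in $A^{\ot3}g_{ij}$. Three applications of Lemma~\ref{lem2.2} give
\begin{align*}
e_{13}\,e_{23}&=(-1)^d\,(g_{13}\cdot e_{23})\,e_{13}=(-1)^d\,e'_{12}\,e_{13},\\
e'_{12}\,e_{13}&=(-1)^d\,(g_{12}\cdot e_{13})\,e'_{12}=(-1)^d\,e_{23}\,e'_{12},\\
e_{23}\,e'_{12}&=(-1)^d\,(g_{23}\cdot e'_{12})\,e_{23}=(-1)^d\,e'_{13}\,e_{23}.
\end{align*}
Therefore $(e-(-1)^de')_{13}\,e_{23}=0$, and $e=(-1)^de'$ by Lemma~\ref{lem3.5}.

(2) By part (1), $e$ is fixed by $g^2=\nu^{(1)}\nu^{(2)}$. This element acts on the subalgebra $A\ot1$ as $\nu$. Since it commutes with $g$, conjugation by it sends $(a\ot b)g$ to $(\nu(a)\ot\nu(b))g$. Comparing with \eqref{E3.0.1}, we see that $g^2\cdot e$ restricts to $\nu\cdot u$. Hence $\nu\cdot u=u$, and so $\mu\cdot u=u$.
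\end{proof}

\begin{remark}
\label{rem3.7}
If $A$ is a Frobenius algebra, then $d=0$ and $u=\sum a_i\ot b_i$ is built from a pair of dual bases. Part (1) becomes the familiar formula $\sum a_i\ot b_i=\sum\nu(b_i)\ot a_i$. Relations among copies of this tensor in $A^{\ot3}$ were used in \cite{BFS} to solve the Yang--Baxter equation. If $A$ is Calabi-Yau, part (1) is a symmetry of the same kind as the self-duality proved by Van den Bergh in \cite[Appendix C]{VdB2}.
\end{remark}

\section{The homological identity for AS Gorenstein algebras}
\label{sec4}

In this section $A$ is a connected graded algebra satisfying \eqref{E1.0.1}. We show that Theorem~\ref{thm3.6} applies to $A$, and that the invariants of Definition~\ref{def3.1} are the usual ones. For noetherian AS Gorenstein algebras, the existence of a Nakayama automorphism comes from the theory of rigid dualizing complexes \cite{VdB1}. The direct argument below needs no chain condition.

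Let $\mathcal M$ be the abelian category of graded right $A$-modules that are locally finite and bounded below. For $M\in\mathcal M$, regard $A\ot M$ as a bimodule with $x(a\ot m)y=xa\ot my$, and put
\[
T^i(M)=H^i(A,A\ot M).
\]
This is a right $A$-module, by right multiplication on the factor $A$. Clearly $T^i(A)=\Theta^i$. If $L$ is a finite dimensional graded left module with dual $L^*$, then
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
T^i(L^*)=H^i(A,\Hom_k(L,A))\cong\Ext^i_A(L,A),
\end{equation}
naturally in $L$.

\begin{lemma}
\label{lem4.1}
Let $M\in\mathcal M$.
\begin{enumerate}
\item $T^i(M)=0$ for $i\neq d$, and $\dim_kT^d(M)_j=\dim_kM_{j+\bfl}$ for all $j$.
\item There is a natural isomorphism of right modules $M\ot_A\Theta^d\cong T^d(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For shifts of $k$ this follows from \eqref{E1.0.1} and \eqref{E4.0.1}. For finite dimensional $M$ it follows by induction on the dimension. In general, $A\ot M$ is the limit of the bimodules $A\ot(M/M_{\geq r})$ in the graded category. So in each internal degree $j$, the cochain complex computing $T^*(M)$ is the limit of a tower of surjections of the complexes computing $T^*(M/M_{\geq r})$. By the finite dimensional case, each tower $T^i(M/M_{\geq r})_j$ is constant for $r>j+\bfl$. The Milnor sequence gives $T^i(M)_j=T^i(M/M_{\geq r})_j$ for such $r$, which proves the assertion.

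(2) A homogeneous element $m\in M$ defines a map $\lambda_m\colon A\to M$, $a\mapsto ma$. Send $m\ot v$ to $T^d(\lambda_m)(v)$. This natural map is bijective for free modules $V\ot A$ in $\mathcal M$ by Lemma~\ref{lem3.3}(a), which applies because of part (1). Both functors are right exact on $\mathcal M$, again by part (1), and every object of $\mathcal M$ has a presentation by such free modules.
\end{proof}

Write $R^d\Gamma(A)=\varinjlim_n\Ext^d_A(A/A_{\geq n},A)$ for the $d$th local cohomology of $A$, and $(-)^*$ for the graded dual. In \cite{RRZ2} the Nakayama automorphism is defined by the isomorphism in part (2) below. The homological determinant of $\sigma$ is defined there as the scalar by which $\sigma$ acts on the degree $\bfl$ part of $R^d\Gamma(A)^*$.

\begin{proposition}
\label{pro4.2}
Let $A$ be a connected graded algebra satisfying \eqref{E1.0.1}.
\begin{enumerate}
\item $A$ has a Nakayama generator $u$. It has degree $-\bfl$ and is unique up to a scalar, so its Nakayama automorphism $\mu=\mu_A$ is unique.
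\item $R^d\Gamma(A)^*\cong{}^\mu A^1(-\bfl)$ as graded bimodules.
\item For $\sigma\in\Aut(A)$ we have $\hdet_u(\sigma)=\hdet(\sigma)$, and $\sigma$ acts on the degree $\bfl$ part of $R^d\Gamma(A)^*$ by this scalar.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem4.1}(1), $\Theta^i=0$ for $i\neq d$, and $\Theta^d$ has the same Hilbert series as $A(\bfl)$. Let $u$ span its lowest component, which is in degree $-\bfl$. By Lemma~\ref{lem4.1}(2), $k\ot_A\Theta^d$ is one dimensional. The graded Nakayama lemma shows that $u$ generates $\Theta^d$ as a left module, and the Hilbert series shows that it does so freely. The bimodule $\Theta^d(A^{op})$ is $\Theta^d(A)$ with its sides exchanged. So the same argument for $A^{op}$ shows that $u$ is a basis on the right.

(2) By \eqref{E4.0.1} and Lemma~\ref{lem4.1}(2), there are bimodule isomorphisms
\[
R^d\Gamma(A)\cong\varinjlim_n\,(A/A_{\geq n})^*\ot_A\Theta^d\cong A^*\ot_A{}^1A^\mu(\bfl)\cong{}^1(A^*)^\mu(\bfl).
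\]
Now take graded duals.

(3) The augmentation $A\to k$ induces a map $\Theta^d=T^d(A)\to T^d(k)=\Ext^d_A(k,A)$ that commutes with $\sigma$. It is surjective by Lemma~\ref{lem4.1}(1), so it is bijective in degree $-\bfl$. Hence $\sigma\cdot u=\hdet(\sigma)^{-1}u$, which is the first assertion. The map $\Ext^d_A(k,A)\to R^d\Gamma(A)$ also commutes with $\sigma$. By the proof of (2) it is bijective in degree $-\bfl$. The second assertion follows by passing to the contragredient action.
\end{proof}

\begin{theorem}
\label{thm4.3}
Let $A$ be a connected graded algebra satisfying \eqref{E1.0.1}. Then $A$ has a Nakayama automorphism $\mu_A$, and $\hdet(\mu_A)=1$. In particular, \cite[Conjecture 6.4]{RRZ1} is true.
\end{theorem}

\begin{proof}
The algebra $A$ satisfies Hypothesis~\ref{hyp3.2}(a), and it has a Nakayama generator $u$ by Proposition~\ref{pro4.2}(1). By Proposition~\ref{pro4.2}(3) and Theorem~\ref{thm3.6}(2), $\hdet(\mu_A)=\hdet_u(\mu_A)=1$.
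\end{proof}

\section{Applications of the homological identity}
\label{sec5}

\subsection{Tensor algebras and skew polynomial rings}
\label{sec5.1}

In this subsection all algebras are ungraded. When $\Theta^d$ is only assumed to be invertible, $A$ need not have a Nakayama automorphism. Its tensor algebra does have one, however, and we can apply Theorem~\ref{thm3.6} there.

\begin{theorem}
\label{thm5.1}
Let $A$ satisfy Hypothesis~\ref{hyp3.2}{\rm (b)} or {\rm (c)}. Suppose that $\Theta^i(A)=0$ for $i\neq d$ and that $U=\Theta^d(A)$ is an invertible bimodule. Let $E$ be either of the algebras
\[
T_A(U)=\bigoplus_{n\geq0}U^{\ot_An},\qquad\qquad\bigoplus_{n\in\Z}U^{\ot_An}.
\]
Then $\Theta^i(E)=0$ for $i\neq d+1$, and $\Theta^{d+1}(E)\cong E$ as $E$-bimodules.
\end{theorem}

\begin{proof}
There is an exact sequence of $E$-bimodules
\begin{equation}
\label{E5.1.1}\tag{E5.1.1}
0\longrightarrow E\ot_AU\ot_AE\xrightarrow{\ \partial\ }E\ot_AE\longrightarrow E\longrightarrow0,
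\end{equation}
where $\partial(a\ot v\ot b)=av\ot b-a\ot vb$. Indeed, its part of tensor degree $n$ is the augmented chain complex of a subdivided interval or line, with coefficients in $U^{\ot_An}$. We apply $\Ext_{E^e}(-,E\ot E)$ to this sequence.

Since $E^e$ is projective over $A^e$ on each side, for $L=A$ or $L=U$ we have
\begin{equation}
\label{E5.1.2}\tag{E5.1.2}
\begin{split}
\Ext^i_{E^e}(E\ot_AL\ot_AE,E\ot E)&\cong\Ext^i_{A^e}(L,E\ot E)\\
&\cong E\ot_A\Ext^i_{A^e}(L,A\ot A)\ot_AE.
\end{split}
\end{equation}
The second isomorphism is given by the inner structure. It holds because $\Ext^i_{A^e}(L,-)$ commutes with direct sums of projective $A^e$-modules. For $L=A$ this follows from Lemma~\ref{lem3.3}; note that $U$ is finitely generated on each side, so it has countable dimension in case (c). The case $L=U$ reduces to the case $L=A$ by the autoequivalence $U\ot_A-$ of the category of bimodules. For the same reason, the spaces \eqref{E5.1.2} vanish unless $i=d$.

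Put $W=\Ext^d_{A^e}(U,A\ot A)$. Applying the autoequivalences $U\ot_A-$ and $-\ot_AU$ to extension classes in $U=\Ext^d_{A^e}(A,A\ot A)$ gives bimodule isomorphisms
\begin{align*}
\alpha&\colon U\longrightarrow\Ext^d_{A^e}(U,U\ot A)\cong W\ot_AU,\\
\beta&\colon U\longrightarrow\Ext^d_{A^e}(U,A\ot U)\cong U\ot_AW.
\end{align*}
Since $U$ is invertible, $W\cong A$. Fix such an isomorphism, let $w\in W$ correspond to $1$, and regard $\alpha$ and $\beta$ as bimodule automorphisms of $U$. If $P$ is a projective bimodule resolution of $A$, then $U\ot_AP$ and $P\ot_AU$ are projective bimodule resolutions of $U$. The two terms of $\partial$ pull a cocycle $f\colon P_d\to A\ot A$ back to $v\ot p\mapsto vf(p)$ and $p\ot v\mapsto f(p)v$, respectively. So, under \eqref{E5.1.2}, the map induced by $\partial$ on $\Ext^d$ is
\[
\partial^*\colon E\ot_AU\ot_AE\longrightarrow E\ot_AE,\qquad
a\ot v\ot b\longmapsto a\ot\alpha(v)b-a\beta(v)\ot b.
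\]
Its kernel is $\Theta^d(E)$, its cokernel is $\Theta^{d+1}(E)$, and all other $\Theta^i(E)$ vanish. If $\alpha=\beta$, then $\partial^*=-\partial\circ(1\ot\alpha\ot1)$, and the theorem follows from \eqref{E5.1.1}.

It remains to prove that $\alpha=\beta$. These maps are the same for both choices of $E$, so we may take $E=T_A(U)$. As $U$ is invertible, $\beta\alpha^{-1}$ is left multiplication by a central unit $z$ of $A$. Let $\xi$ be the automorphism of $E$ that is the identity on $A$ and is $\beta\alpha^{-1}$ on $U$. Then
\[
\partial^*=-(\xi\ot1)\circ\partial\circ(\xi^{-1}\ot\alpha\ot1).
\]
So $\partial^*$ is injective, and $a\ot b\mapsto a\,\xi(b)$ identifies its cokernel with ${}^1E^\xi$. In other words, the image $\bar w\in\Theta^{d+1}(E)$ of $w$ is a Nakayama generator for $E$, with Nakayama automorphism $\xi$.

The algebra $E$ satisfies Hypothesis~\ref{hyp3.2}. This is clear in case (c). In case (b), choose $P$ with finitely generated terms, and take the mapping cone of a lift of $\partial$ to the resolutions induced from $U\ot_AP$ and $P$. Thus $\xi\cdot\bar w=\bar w$ by Theorem~\ref{thm3.6}(2).

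On the other hand, $\xi$ acts compatibly on the terms of \eqref{E5.1.1} and on $E\ot E$. Hence it acts by transport of structure on the long exact sequence. Since $\xi$ is the identity on $A$, it acts on the summand $W$ of $\Ext^d_{A^e}(U,E\ot E)$ by pullback along $\xi^{-1}|_U$. This map is the action of the central element $z^{-1}\ot1$ of $A^e$, which may equally be applied to the coefficients $A\ot A$. Hence $\xi\cdot\bar w=\bar w*z^{-1}$. Since $\bar w$ is a basis element, $z=1$.
\end{proof}

\begin{corollary}
\label{cor5.2}
Let $A$ satisfy Hypothesis~\ref{hyp3.2}{\rm (b)} or {\rm (c)}, and let $\mu$ be a Nakayama automorphism of $A$. Then the identity map is a Nakayama automorphism of $A[t;\mu]$ and of $A[t^{\pm1};\mu]$. This applies to every noetherian AS Gorenstein algebra.
\end{corollary}

\begin{proof}
The relation $tx=\mu(x)t$ says that $At\cong{}^1A^\mu$, so these are the two algebras of Theorem~\ref{thm5.1}. If $A$ is noetherian and connected graded, then its minimal bimodule resolution has the finitely generated terms $A\ot\Tor_i^A(k,k)\ot A$. So (b) holds, and forgetting the grading does not change $\Theta^i(A)$. Proposition~\ref{pro4.2}(1) now gives the last assertion.
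\end{proof}

\subsection{Fixed rings and graded twists}
\label{sec5.2}

Reyes, Rogalski and Zhang showed how to use the identity to study fixed rings and graded twists \cite[Corollaries 0.6 and 0.7]{RRZ1}. We record some consequences of this type that are now unconditional. For $c\in k^\times$, let $\xi_c$ be the automorphism that multiplies $A_n$ by $c^n$. For $\sigma\in\Aut(A)$, the graded twist $A^{\tilde\sigma}$ is $A$ with the product $a\star b=\sigma^n(a)b$ for $b\in A_n$.

\begin{corollary}
\label{cor5.3}
Let $A$ be noetherian AS Gorenstein, with $\bfl$ as in \eqref{E1.0.1}.
\begin{enumerate}
\item If $\mu_A=\xi_c$, then $c^{\bfl}=1$.
\item If $\mu_A$ has finite order, and this order is invertible in $k$, then the fixed ring $A^{\langle\mu_A\rangle}$ is AS Gorenstein.
\item If $\sigma\in\Aut(A)$ satisfies $\sigma^{\bfl}=\mu_A^{-1}$, then $\mu_{A^{\tilde\sigma}}=\xi_c$ for some $c$ with $c^{\bfl}=1$. In particular, if $\bfl=\pm1$, then some graded twist of $A$ has trivial Nakayama automorphism.
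\end{enumerate}
\end{corollary}

\begin{proof}
In each part we use Theorem~\ref{thm4.3}.

(1) The line $\Ext^d_A(k,A)$ lies in degree $-\bfl$, so $\hdet(\xi_c)=c^{\bfl}$.

(2) By \cite[Theorem 3.3]{JZ}, $A^G$ is AS Gorenstein whenever $G\subseteq\Aut(A)$ is a finite group, of order invertible in $k$, on which $\hdet$ is trivial.

(3) By \cite[Theorems 0.3 and 5.4]{RRZ1}, $\mu_{A^{\tilde\sigma}}=\mu_A\circ\sigma^{\bfl}\circ\xi_c$ with $c=\hdet(\sigma)^{-1}$. Here $\mu_A\circ\sigma^{\bfl}=1$ and $c^{\bfl}=\hdet(\mu_A)=1$. If $\bfl=\pm1$, take $\sigma=\mu_A^{\mp1}$.
\end{proof}

Our proof bypasses the $\epsilon$-condition, and it does not decide whether every noetherian AS Gorenstein algebra satisfies that condition \cite[Question 5.6]{RRZ2}. We also leave open the following question, which only concerns algebras that are not finitely generated.

\begin{question}
\label{que5.4}
Does Theorem~\ref{thm3.6} hold for ungraded algebras without Hypothesis~\ref{hyp3.2}?
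\end{question}

\end{document}
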